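\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lto}[1]{\stackrel{#1}{\longrightarrow}}

\begin{document}

\title{Inert top cells by obstruction theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55P35, 57P10; Secondary 55S35}
\keywords{Poincar\'{e} Duality complex, inert map, obstruction theory}

\begin{abstract}
Theriault proved that if $S^{m}$ retracts off an $(m-1)$-connected Poincar\'{e} Duality
complex of dimension $n>m\geq 2$, then the inclusion of the $(n-1)$-skeleton has a right
homotopy inverse after looping. A short proof is given, based on a two-column Serre
spectral sequence and obstruction theory. His companion theorem on circle fibrations is
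also given a short proof.
\end{abstract}

\maketitle

\section{Introduction}

Attaching a cell to a space kills some homotopy classes and usually creates many new ones.
Inert attaching maps are those which, in a strong sense, create none: a map
$f\colon S^{n-1}\to A$ is \emph{inert} if the inclusion $A\to A\cup_{f}e^{n}$ has a right
homotopy inverse after looping.

The concept comes from rational homotopy theory. There, by a theorem of Halperin and
Lemaire~\cite{HL}, the top cell of a simply-connected Poincar\'{e} Duality complex is
attached by an inert map whenever the cohomology algebra needs at least two generators.
Theriault introduced the integral notion in~\cite{T1} and found an integral counterpart
of their theorem in~\cite{T2}. The purpose of this paper is to give a much simpler proof
of his result.

Throughout, a simply-connected Poincar\'{e} Duality complex $M$ of dimension $n$ is written
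as $M=\overline{M}\cup e^{n}$, where $\overline{M}$ is the $(n-1)$-skeleton, and
$i\colon\overline{M}\to M$ denotes the inclusion.

\begin{theorem}[{\cite[Theorem 1.1]{T2}}]
\label{intromain}
Suppose that $2\leq m<n$ and that $M$ is a closed $n$-dimensional Poincar\'{e} Duality
complex which is $(m-1)$-connected. If some map $h\colon M\to S^{m}$ has a right homotopy
inverse, then the top cell of $M$ is attached by an inert map.
\end{theorem}

Let $F$ be the homotopy fibre of $h$. As in~\cite{T2}, the equivalence
$\Omega M\simeq\Omega S^{m}\times\Omega F$ reduces the theorem to lifting $F\to M$ to
$\overline{M}$, and this lift is the whole difficulty. In~\cite{T2} it is extracted from a
wedge decomposition of the homotopy fibre of $h\circ i$. That decomposition requires a
homotopy cofibration of Beben and Theriault~\cite{BT}, a homotopy co-action transferred to
fibres by repeated use of Mather's Cube Lemma, and a comparison with an auxiliary spherical
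fibration over $S^{m}$.

We construct the lift directly, using none of these. Delete two cells from $M$: the top
cell, and an $(n-m)$-cell Poincar\'{e} dual to the class pulled back from $S^{m}$. Call the
remaining subcomplex $Y$, and let $F_{Y}$ be the part of $F$ lying over it. Then $F_{Y}$
already maps into $\overline{M}$, and a short calculation shows that the pair $(F,F_{Y})$
has cohomology only in degree $n-m$. The obstructions to pushing the rest of $F$ into
$\overline{M}$ lie in degrees $\geq n$, so they vanish.

Obstruction theory also disposes of the second theorem in~\cite{T2}, whose original proof
rests on a further wedge decomposition~\cite[Proposition 8.4]{T2}.

\begin{theorem}[{\cite[Theorem 1.2]{T2}}]
\label{introcircle}
Let $N\longrightarrow M\lto{h}BS^{1}$ be a homotopy fibration in which $M$ is a
simply-connected closed Poincar\'{e} Duality complex and $\Omega h$ has a right homotopy
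inverse. If the top cell of $N$ is attached by an inert map, then so is the top cell of $M$.
\end{theorem}

Some ingredients are borrowed. Lemma~\ref{looping} and the idea of singling out one
$(n-m)$-cell come from~\cite{T2}. The calculation in Lemma~\ref{cohomology} is a variant
of Spivak's argument for recognizing a spherical fibration from a Thom
isomorphism~\cite{Sv} (see also~\cite[Section I.4]{Br}), and cup products were used to
compute Serre differentials over Poincar\'{e} Duality complexes by Beben and Wu~\cite{BW}.

We know of no other proof of Theorem~\ref{intromain} than the original one, and the closest
later work builds on it. When $\overline{M}$ is a co-$H$-space, Stanton and
Theriault~\cite{ST} use the decomposition from~\cite{T2} to determine $F$; their answer also
involves a space with one $(n-m)$-cell removed. Huang~\cite[Theorem 1.3]{Hu} adapts the cube
method to obtain a related criterion when $S^{n-m}$ is a wedge summand of $\overline{M}$.
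Theorem~\ref{introcircle} is generalized and given a converse
in~\cite[Theorem 2.1]{BCHST}, again by way of a wedge decomposition.

Section~\ref{sec:lemmas} records two standard facts about lifts, and
Section~\ref{sec:criterion} proves a criterion for lifting the fibre of a map to a sphere.
Theorem~\ref{intromain} is deduced in Section~\ref{sec:inert}.
Section~\ref{sec:circle}, which depends only on Section~\ref{sec:lemmas}, proves
Theorem~\ref{introcircle}.

\section{Two standard lemmas}
\label{sec:lemmas}

Spaces are pointed and have the homotopy type of $CW$-complexes, a property inherited by
loop spaces and homotopy fibres~\cite{Mi}. Coefficients are integral unless displayed.
A map $g\colon K\to X$ \emph{lifts through} $i\colon A\to X$ if $g\simeq i\circ\lambda$
for some map $\lambda$. If $A$ and $X$ are simply-connected then basepoints may be ignored
in this definition.

\begin{lemma}
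\label{obstruction}
Let $(X,A)$ be an $(n-1)$-connected pair of simply-connected $CW$-complexes and let
$g\colon(K,L)\to(X,A)$ be a map of pairs. If $H^{k}(K,L;G)=0$ for every $k\geq n$ and every
abelian group $G$, then $g\colon K\to X$ lifts through the inclusion of $A$.
\end{lemma}

\begin{proof}
By $CW$-approximation we may take $(K,L)$ to be a $CW$-pair. The obstructions to deforming
$g$ into $A$ relative to $L$ lie in the groups $H^{k}(K,L;\pi_{k}(X,A))$, with untwisted
coefficients~\cite[Section 4.3]{Ha}. For $k<n$ the coefficients are zero, and for $k\geq n$
the group is zero by hypothesis.
\end{proof}

\begin{lemma}
\label{looping}
Let $F\lto{j}X\lto{h}Z$ be a homotopy fibration with $X$ and $Z$ simply-connected, and let
$i\colon A\to X$ be a map. If $\Omega(h\circ i)$ has a right homotopy inverse and $\Omega j$
lifts through $\Omega i$, then $\Omega i$ has a right homotopy inverse.
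\end{lemma}

\begin{proof}
Let $\sigma\colon\Omega Z\to\Omega A$ be the right homotopy inverse and
$\lambda\colon\Omega F\to\Omega A$ the lift. Multiplying them gives a composite
\[\Omega Z\times\Omega F\xrightarrow{\ \sigma\cdot\lambda\ }\Omega A
   \xrightarrow{\ \Omega i\ }\Omega X\]
which induces $(\Omega i\circ\sigma)_{\ast}+(\Omega j)_{\ast}$ on homotopy groups. This is an
isomorphism, because $(\Omega i\circ\sigma)_{\ast}$ splits the long exact sequence of the
fibration. So the composite is a homotopy equivalence that factors through $\Omega i$.
\end{proof}

\section{A lifting criterion}
\label{sec:criterion}

In this section $q,m\geq 2$ and $n=q+m$. Let $X$ be a simply-connected $CW$-complex with
subcomplexes $Y\subset\overline{X}\subset X$ such that
\[\overline{X}=Y\cup e^{q},\qquad X=\overline{X}\cup e^{n}.\]
Then $H^{\ast}(X,Y)$ is $\Z$ in degrees $q$ and $n$, and zero otherwise. Let $y$ generate
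$H^{q}(X,Y)$. Let $h\colon X\to S^{m}$ be a map and put $x=h^{\ast}(\iota)$, where $\iota$
generates $H^{m}(S^{m})$. Pulling back the path fibration over $S^{m}$ along $h$ gives a
fibration
\[\Omega S^{m}\longrightarrow F\lto{j}X\]
whose total space is the homotopy fibre of $h$. Put $F_{Y}=j^{-1}(Y)$.

We use the relative Serre spectral sequence
\begin{equation}
\label{serre}
E_{2}^{s,t}=H^{s}(X,Y;H^{t}(\Omega S^{m};G))\Longrightarrow H^{s+t}(F,F_{Y};G).
\end{equation}
It is natural in $G$. For $G=\Z$, cup products make it a module over the absolute spectral
sequence of $j$, and the differentials obey the Leibniz rule~\cite[Section 9.4]{Sp}.

\begin{lemma}
\label{cohomology}
If $x\cup y$ generates $H^{n}(X,Y)$, then $H^{k}(F,F_{Y};G)=0$ for every $k\neq q$ and every
abelian group $G$.
\end{lemma}

\begin{proof}
Recall that $H^{\ast}(\Omega S^{m})$ has a basis $a_{0}=1,a_{1},a_{2},\ldots$, with $a_{r}$
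of degree $r(m-1)$, such that $d_{m}(1\otimes a_{r})=\iota\otimes a_{r-1}$ for $r\geq 1$ in the
spectral sequence of the path fibration. By naturality,
$d_{m}(1\otimes a_{r})=x\otimes a_{r-1}$ in the absolute spectral sequence of $j$.

For $G=\Z$, the $E_{2}$-page of~(\ref{serre}) has two nonzero columns. Column $q$ has basis
$\{y\otimes a_{r}\}_{r\geq 0}$ and column $n$ has basis
$\{(x\cup y)\otimes a_{r}\}_{r\geq 0}$. The only possible differential is $d_{m}$. It
vanishes on $y\otimes 1$, which lies in the bottom row, so the Leibniz rule gives
\[d_{m}(y\otimes a_{r})=\pm(x\cup y)\otimes a_{r-1}\qquad(r\geq 1).\]
Thus $d_{m}$ maps the part of column $q$ above the bottom row isomorphically onto
column~$n$. For general $G$, the $E_{2}$-page and, by naturality, the differential $d_{m}$
are obtained by tensoring with $G$. Hence only $E_{2}^{q,0}\cong G$ survives.
\end{proof}

\begin{proposition}
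\label{criterion}
If $x\cup y$ generates $H^{n}(X,Y)$, then $j\colon F\to X$ lifts through the inclusion of
$\overline{X}$.
\end{proposition}

\begin{proof}
The pair $(X,\overline{X})$ is $(n-1)$-connected, and $\overline{X}$ is simply-connected
since $n\geq 4$. As $q<n$, Lemma~\ref{cohomology} shows that Lemma~\ref{obstruction} applies
to $j\colon(F,F_{Y})\to(X,\overline{X})$.
\end{proof}

\section{Inert attaching maps I}
\label{sec:inert}

It remains to find the subcomplex $Y$ in a Poincar\'{e} Duality complex. For this we use
minimal cell structures~\cite[Proposition 4C.1]{Ha}. Suppose that each homology group of a
simply-connected $CW$-complex $M$ is written as a direct sum of cyclic groups with chosen
generators. Then there is a cellular homotopy equivalence $M'\to M$, where $M'$ has one
$k$-cell for each chosen generator of $H_{k}(M)$, this cell being a cycle representing that
generator, one $(k+1)$-cell for each such generator of finite order, and no other cells.
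A cellular map preserves skeleta, so inertness for the top cell of $M'$ implies inertness
for the top cell of $M$. We may therefore replace $M$ by $M'$.

\begin{theorem}[Theorem~\ref{intromain} restated]
\label{main}
Suppose that $2\leq m<n$ and that $M$ is a closed $n$-dimensional Poincar\'{e} Duality
complex which is $(m-1)$-connected. If $h\colon M\to S^{m}$ has a right homotopy inverse,
then so does $\Omega i\colon\Omega\overline{M}\to\Omega M$.
\end{theorem}

\begin{proof}
Let $s$ be a right homotopy inverse for $h$. Put $x=h^{\ast}(\iota)$ and $q=n-m$.
\medskip

\noindent\textit{Step 1: Choosing $Y$}.
As $M$ is $(m-1)$-connected, $H^{m}(M)$ is free abelian, and as $s^{\ast}(x)=\iota$, the class
$x$ belongs to a basis. By duality, $H_{q}(M)$ is free abelian and $v=[M]\cap x$ belongs to a
basis. In particular $H_{q}(M)\neq 0$, so $q\geq m\geq 2$. Duality also gives
$H_{k}(M)\cong H^{n-k}(M)=0$ for $q<k<n$.

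Give $M$ a minimal cell structure in which $v$ is represented by a cell $e^{q}$. The only
cell of dimension greater than $q$ is then the top cell. So removing the open cell $e^{q}$
from $\overline{M}$ leaves a subcomplex $Y$, and $M=Y\cup e^{q}\cup e^{n}$. If
$y\in H^{q}(M,Y)$ is dual to the cell $e^{q}$ then, evaluating on the images of $[M]$ and $v$
in $H_{\ast}(M,Y)$,
\[\langle x\cup y,[M]\rangle=\langle y,[M]\cap x\rangle=\langle y,v\rangle=1.\]
Thus $x\cup y$ generates $H^{n}(M,Y)$.
\medskip

\noindent\textit{Step 2: Lifting}.
By Proposition~\ref{criterion}, the map $j\colon F\to M$ from the homotopy fibre of $h$ lifts
through $i$. Since $m<n$, the map $s$ also lifts through $i$, so $h\circ i$ has a right
homotopy inverse. Lemma~\ref{looping} completes the proof.
\end{proof}

\begin{remark}
The argument also gives the local form of the theorem used in~\cite[Sections 6 and 7]{T2}.
Let $R$ be a subring of $\mathbb{Q}$ and suppose that $h$ and $s$ exist only after
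$R$-localization. Then $h^{\ast}(\iota)\in H^{m}(M)\otimes R$ is a unit multiple of a basis
element $x$ of $H^{m}(M)$. Perform Step~1 with this $x$ and localize
$Y\subset\overline{M}\subset M$. The calculation in Lemma~\ref{cohomology} is unchanged when
$\Z$ is replaced by $R$ and $G$ is an $R$-module. These are the only coefficients needed, as
the obstructions now have coefficients in $\pi_{k}(M,\overline{M})\otimes R$. Hence
$\Omega i$ has a right homotopy inverse after $R$-localization.
\end{remark}

\section{Inert attaching maps II}
\label{sec:circle}

Let $M$ be a simply-connected closed Poincar\'{e} Duality complex of dimension $n$, and let
\begin{equation}
\label{circlefib}
N\lto{j}M\lto{h}BS^{1}
\end{equation}
be a homotopy fibration such that $\Omega h$ has a right homotopy inverse. Then $\pi_{2}(h)$
is onto, so $n\geq 2$ and $N$ is simply-connected. In a fibration of finite complexes whose base
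and fibre satisfy Poincar\'{e} Duality, so does the total space, and the dimensions
add~\cite{Go}. Applied to $S^{1}\to N\to M$, this shows that $N$ is a Poincar\'{e} Duality
complex of dimension $n+1$. Write $N=\overline{N}\cup e^{n+1}$ and let
$i'\colon\overline{N}\to N$ be the inclusion of the $n$-skeleton.

\begin{theorem}[Theorem~\ref{introcircle} restated]
For the homotopy fibration~(\ref{circlefib}), if $\Omega i'$ has a right homotopy inverse
then so does $\Omega i$.
\end{theorem}

\begin{proof}
Let $\tau$ be a right homotopy inverse for $\Omega i'$. If $n=2$ then $N\simeq S^{3}$ and
$\overline{N}$ is contractible, so $\tau$ cannot exist. Thus $n\geq 3$ and $\overline{M}$ is
simply-connected. The right homotopy inverse $S^{1}\to\Omega M$ for $\Omega h$ is adjoint to
a map $S^{2}\to M$, which lifts through $i$. So $\Omega(h\circ i)$ has a right homotopy
inverse.

The complex $\overline{N}$ has dimension at most $n$. Since the top cell of $N$ is a cellular
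cycle, for every abelian group $G$ we have
\[H^{n}(\overline{N};G)\cong H^{n}(N;G)\cong H_{1}(N;G)=0.\]
By Lemma~\ref{obstruction}, with $L$ a point, $j\circ i'$ lifts through $i$. Therefore
$\Omega j\simeq\Omega(j\circ i')\circ\tau$ lifts through $\Omega i$, and
Lemma~\ref{looping} applies.
\end{proof}

\end{document}
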